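\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tU}{\tilde U}
\newcommand{\pE}{\pi_{E_0}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[H\"older and Sobolev lifts]{H\"older and Sobolev lifts to central extensions of Carnot groups}
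\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot groups, central extensions, contact lift, H\"older maps, Sobolev maps, Pansu pullback, Rumin complex, sewing lemma}
\subjclass[2020]{Primary: 35R03. Secondary: 22E25, 46E36, 53C17}

\begin{document}

\begin{abstract}
We determine when a map between Carnot groups lifts to a map of the same regularity between central extensions, for all H\"older exponents, all Sobolev exponents, and arbitrary domains. This extends a theorem of Hakavuori, Heikkil\"a and Ikonen on smooth maps of simply connected domains. We also attach to the domain extension an integer $\nu$, defined by Lie algebra cohomology, which gives two sharp thresholds. On simply connected domains, all $\gamma$-H\"older maps lift to all extensions of weight $w$ if and only if $\gamma w\notin[1,\nu]$, and the cohomology class of the Pansu pullback is a complete obstruction if and only if $w\geq\nu$.
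\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contact maps and low regularity}
A smooth map between Carnot groups is locally Lipschitz for the sub-Riemannian distances exactly when it is \emph{contact}, that is, when it sends horizontal vectors to horizontal vectors. One of the few ways to produce such maps is to lift a map between groups of lower dimension. The maps met in geometric problems, however, are often only Lipschitz, Sobolev or H\"older. This paper concerns lifts in these classes.

\subsection{Lifting problem}
Throughout, $V_i\to G_i\xrightarrow{\pi_i}H_i$, $i=1,2$, are central extensions of Carnot groups with $2$-cocycles $\rho_i=d\alpha_i$, the set $\tU\subset G_1$ is a domain, and $U=\pi_1(\tU)$. A \emph{lift} of $f\colon U\to H_2$ on $\tU$ is a map $F\colon\tU\to G_2$ with $\pi_2\circ F=f\circ\pi_1$. Given $f$ of class $C^{0,\gamma}_\loc$, $0<\gamma\leq1$, or $W^{1,p}_\loc$, $1\leq p\leq\infty$, we ask for a lift of the same class. All distances on Carnot groups are sub-Riemannian.

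Hakavuori, Heikkil\"a and Ikonen \cite[Theorem 1.1]{HHI} solved the smooth problem for simply connected $U$ and $\tU=\pi_1^{-1}(U)$. They proved that a smooth contact map has a smooth contact lift if and only if
\begin{equation}\label{eq:rumin}
 d_cf^*\alpha_2=L\circ\pE\rho_1
\end{equation}
for a linear map $L\colon V_1\to V_2$. Here $d_c$ is the Rumin differential and $\pE$ is the projection to Rumin forms.

The problem splits into one independent problem for each layer $V_2^{[j]}$ of $V_2$, and the first layer imposes no condition; see Section~\ref{sec:ext}. We therefore lose nothing by assuming that
\[
 V_2=V_2^{[w]}\quad\text{for some }w\geq2 .
\]
We call $w$ the \emph{weight} of the target extension.

\subsection{Existence of lifts}
Our first theorem removes both smoothness and simple connectivity from the criterion \eqref{eq:rumin}. Only the horizontal part of $f^*\alpha_2$ is needed. For Sobolev maps it is defined pointwise, and for $\gamma$-H\"older maps with $\gamma w>1$ it is a distribution, defined in Section~\ref{sec:holderpullback}. A $1$-form $\beta$ on $U$ with $d_c\beta=0$ has a de Rham class $[\beta]$.

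\begin{theorem}\label{thm:main}
Let $f\colon U\to H_2$ satisfy one of the following.
\begin{enumerate}
\item[(S)] $f\in W^{1,p}_\loc$, $1\leq p\leq\infty$, and $f^*\alpha_2$ is locally integrable.
\item[(H)] $f\in C^{0,\gamma}_\loc$ and $\gamma w>1$.
\end{enumerate}
Then $f$ has a lift of the same class on $\tU$ if and only if there is a linear map $L\colon V_1\to V_2$ such that \eqref{eq:rumin} holds in the sense of distributions and
\begin{equation}\label{eq:period}
 \pi_1^*[f^*\alpha_2-L\circ\alpha_1]=0\quad\text{in }H^1(\tU;V_2).
\end{equation}
If $f$ is a smooth contact map, then the lift is smooth.
\end{theorem}

Condition \eqref{eq:period} is automatic if $U$ is simply connected. The integrability in (S) holds if $f$ is locally bounded or if $p\geq wQ/(Q+w-1)$, where $Q$ is the homogeneous dimension of $H_1$.

The next theorem covers the remaining exponents. Let $A_2(a,b)$ be the integral of $\alpha_2$ over the arc $[a,b]$ given by $t\mapsto a\exp(t\log(a^{-1}b))$, $0\leq t\leq1$.

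\begin{theorem}\label{thm:rest}
\leavevmode
\begin{enumerate}[(i)]
\item If $\gamma w<1$, then every $f\in C^{0,\gamma}_\loc(U;H_2)$ has a $C^{0,\gamma}_\loc$ lift on $\tU$.
\item If $\gamma w=1$, then $f\in C^{0,\gamma}_\loc(U;H_2)$ has a $C^{0,\gamma}_\loc$ lift on $\tU$ if and only if every point of $U$ has a neighborhood $B$ and a constant $C$ such that
\begin{equation}\label{eq:chain}
 \abs[\Big]{\sum_{l=1}^nA_2(f(x_{l-1}),f(x_l))}\leq C\sum_{l=1}^nd(x_{l-1},x_l)
\end{equation}
for all $n$ and all $x_0,\dots,x_n\in B$ with $x_n=x_0$.
\item Let $1\leq p\leq\infty$. A map $f\in W^{1,p}_\loc(U;H_2)$ has a $W^{1,p}_\loc$ lift on $\pi_1^{-1}(U)$ if and only if there is a linear map $L\colon V_1\to V_2$ such that
\begin{equation}\label{eq:weak}
 \int_U(f^*\alpha_2-L\circ\alpha_1)(\eta)\,dx=0
\end{equation}
for every bounded, compactly supported, divergence-free horizontal vector field $\eta$ on $U$ for which $f$ is essentially bounded on $\{\eta\neq0\}$.
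\end{enumerate}
\end{theorem}

\subsection{Sharp sufficient conditions}
Define the \emph{critical weight} of the domain extension by
\[
 \nu=\min\bigl\{k\geq1: H^2\bigl(\fg_1/V_1^{[\leq k]}\bigr)\text{ has no nonzero class of weight}>k\bigr\}.
\]
Here $k$ is an integer, $V_1^{[\leq k]}$ is the sum of the first $k$ layers of $V_1$, and $H^2$ is Lie algebra cohomology. If $H_1=\RR$, then $\nu=1$. Otherwise $\nu$ is at most the largest weight in $H^2(\fh_1)$, with equality when $V_1=0$.

\begin{theorem}\label{thm:holder}
Fix the domain extension, an integer $w\geq2$, and $0<\gamma\leq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every target extension of weight $w$ and every simply connected domain $U\subset H_1$, every $f\in C^{0,\gamma}_\loc(U;H_2)$ has a $C^{0,\gamma}_\loc$ lift on $\pi_1^{-1}(U)$.
\item Either $\gamma w<1$ or $\gamma w>\nu$.
\end{enumerate}
\end{theorem}

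Thus obstructions occur precisely for $1/w\leq\gamma\leq\nu/w$, endpoints included. The non-liftable maps take values in quotients of jet spaces.

For smooth maps, a first-order necessary condition is given in \cite[Theorem 1.2]{HHI} in terms of the Pansu pullback $f_P^*$ and the Lie algebra differential $d_0$:
\begin{equation}\label{eq:pansu}
 f_P^*\rho_2=\varphi\circ\rho_1+d_0\mu
\end{equation}
for a graded linear map $\varphi\colon V_1\to V_2$ and a $1$-form $\mu$. It is shown there to be sufficient if $H_1$ is Lipschitz $1$-connected, or if $w$ is at least the largest weight in $H^2(\fh_1)$ \cite[Theorems 1.3 and 1.4]{HHI}. We find the exact hypothesis.

\begin{theorem}\label{thm:pansu}
Let $U$ be simply connected and $\tU=\pi_1^{-1}(U)$.
\begin{enumerate}[(i)]
\item If $w\geq\nu$ and $p\geq w$, then $f\in W^{1,p}_\loc(U;H_2)$ has a $W^{1,p}_\loc$ lift if and only if \eqref{eq:pansu} holds almost everywhere.
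\item If $w<\nu$, then there are a target extension of weight $w$ and a smooth contact map $f\colon H_1\to H_2$ which satisfies \eqref{eq:pansu} with $\varphi=0$, but has no $W^{1,1}_\loc$ lift on any nonempty open subset of $G_1$.
\item If $w>\nu$, then $f\in W^{1,p}_\loc(U;H_2)$ has a $W^{1,p}_\loc$ lift whenever $p\geq w$, and also whenever $p\geq\nu$ and $f$ is locally bounded.
\end{enumerate}
\end{theorem}

Part (i) contains both sufficiency theorems of \cite{HHI}, and it covers new cases even for smooth maps (Example~\ref{ex:jet}). The exponents $p=w$ in (i) and $p=\nu$ in (iii) cannot be lowered in general (Example~\ref{ex:filiform}). We do not determine the best Sobolev exponent for each individual extension, and we do not know whether local boundedness can be dropped in (iii).

\subsection{Lifting problem in the literature}
The closest nonsmooth results are due to Cui \cite{Cui}, who characterizes liftable maps by integrals along horizontal curves. That paper treats Lipschitz maps, $W^{1,p}$ maps with $p>Q$, and H\"older maps with $\gamma>1/2$. Lo Biundo and Tripaldi \cite{LBT} study the pointwise problem of lifting Pansu differentials of smooth maps. The Sobolev part of our Proposition~\ref{prop:weight} is closely related to the pullback theorem of Kleiner, M\"uller and Xie \cite{KMX}. Their proof uses mollification of the map, whereas ours uses integrals over small loops.

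For curves, the H\"older problem belongs to rough path theory. Lifts exist for $\gamma w>1$ by Lyons \cite{Lyo} and for $\gamma w<1$ by Lyons and Victoir \cite{LV}; see also \cite{BZ}, which includes the logarithmic loss at $\gamma w=1$. In higher dimensions, pullbacks by H\"older maps into Heisenberg groups are studied in \cite{LDZ,HMS}. For maps from a disk to the first Heisenberg group, Z\"ust \cite{Zus} proved factorization through a tree when $\gamma>2/3$, and Wenger and Young \cite{WY18} showed that this fails when $\gamma<2/3$. The same number $2/3$ is the threshold $\nu/w$ for $H_1=\RR^2$ and $w=3$. Our examples attain it, with a larger target of step two. They combine Assouad's snowflake embedding \cite{Ass}, Whitney's gluing of jets, and a scale-by-scale refinement in the spirit of \cite{LV}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:linear} treats the linear problem of horizontal exactness and explains the role of $\nu$. In Section~\ref{sec:lifts} we reduce the lifting problem to the linear one and prove Theorems~\ref{thm:main} and~\ref{thm:rest}(iii). Section~\ref{sec:weight} bounds the weight of the obstruction and proves Theorem~\ref{thm:pansu}(i) and (iii). Section~\ref{sec:sewing} contains a sewing lemma with polynomial coefficients and completes the proof of Theorem~\ref{thm:rest}. In Section~\ref{sec:jets} we construct non-liftable maps and prove Theorems~\ref{thm:holder} and~\ref{thm:pansu}(ii). Examples are collected in Section~\ref{sec:examples}.

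\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups}
A Carnot group $G$ has a stratified Lie algebra $\fg=\bigoplus_j\fg^{[j]}$, dilations $\delta_r$, and a bi-invariant Haar measure. We fix an inner product making the layers orthogonal and an orthonormal basis $(X_i)$ of $\fg^{[1]}$.

A \emph{polygon} is a curve $\Gamma\colon[0,1]\to G$ which starts at the identity $e$ and consists of finitely many sides, each following some $\pm X_i$. We write $\Gamma'$ for its left-trivialized derivative. By the ball-box theorem (see \cite[Chapter 19]{BLU}), every $h\in G$ is the endpoint of a polygon $\Gamma_h$ with a bounded number of sides and length at most $Cd(e,h)$. We choose $\Gamma_h$ to be Borel in $h$. \emph{Chaining} means adding an identity or estimate over the sides of $x\Gamma_h$.

\subsection{Central extensions}\label{sec:ext}
A central extension $V\to G\xrightarrow{\pi}H$ of Carnot groups is given, as in \cite[Section 3]{HHI}, by a graded orthogonal splitting $\fg=\fh\oplus V$ with bracket $[X+Z,Y+Z']=[X,Y]_\fh+\rho(X,Y)$. The $V^{[j]}$-component of $\rho$ has weight $j$. We take the basis $(X_i)$ of $\fg^{[1]}$ adapted to the splitting. Exponential coordinates identify $G$ with $H\times V$, and
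\[
 (a,z)^{-1}(b,z')=\bigl(a^{-1}b,\;z'-z-A(a,b)\bigr)
\]
for an antisymmetric polynomial $A$ whose $V^{[j]}$-component is homogeneous of degree $j$. Its $V^{[1]}$-component is zero. We always use the potential $\alpha(X)|_a=\frac{d}{dt}\big|_{0}A(a,a\exp tX)$. Then $\theta=dz-\pi^*\alpha$ is the left-invariant extension of the projection $\fg\to V$, so $d\alpha=\rho$ and $A(a,b)=\int_{[a,b]}\alpha$.

By homogeneity,
\begin{equation}\label{eq:dist}
 d\bigl((a,z),(b,z')\bigr)\simeq d(a,b)+\sum_j\abs[\big]{(z'-z-A(a,b))^{[j]}}^{1/j}.
\end{equation}
A curve $(c,z)$ is horizontal exactly when $c$ is horizontal and $\dot z=\alpha(\dot c)$ in the layers $j\geq2$. These two facts show that the lifting problem splits over the layers of $V_2$, and that the $V_2^{[1]}$-component of a lift may be taken to be zero.

For a function $A$ of two variables put
\[
 \partial A(a,b,c)=A(a,b)+A(b,c)-A(a,c).
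\]
For the function $A_2$ of the target extension, associativity gives $\partial A_2(a,b,c)=A_2(a^{-1}b,a^{-1}c)$. Hence, for horizontal $X$,
\begin{equation}\label{eq:A2}
 \abs{\partial A_2(a,b,c)}\leq C\diam\{a,b,c\}^w,\qquad
 \abs[\big]{\alpha_2(X)|_a}\leq Cd(e,a)^{w-1}\abs X .
\end{equation}

\subsection{The Rumin differential on $1$-forms}
We allow forms whose coefficients in a left-invariant coframe are distributions. A form $\omega$ splits into components $\omega_j$ of pure weight $j$. It has \emph{weight $\geq s$} if $\omega_j=0$ for all $j<s$. The exterior differential is the sum of $d_0$, which preserves weights, and terms which raise them. A $1$-form is \emph{vertical} if its horizontal part $\omega_1$ vanishes. Since $\fg$ is stratified, $d_0$ is injective on vertical forms.

Let $E_0^2=\ker d_0\cap(\im d_0)^\perp$, with orthogonal projection $\pE$. The left-invariant elements of $E_0^2$ represent $H^2(\fg)$. Solving for one weight at a time, one finds for every $1$-form $\omega$ a unique $\hat\omega$ with $\hat\omega_1=\omega_1$ and $d\hat\omega\perp\im d_0$. The Rumin differential \cite{Rum} is $d_c\omega=\pE d\hat\omega$. Its component of weight $j$ is obtained from $\omega_1$ by left-invariant differential operators homogeneous of order $j-1$.

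We write $d_hu=(du)_1$. A form $\omega$ is \emph{horizontally exact} if $\omega_1=d_hu$ for a distribution $u$.

\begin{lemma}\label{lem:rumin}
Let $\omega$ be a $1$-form on an open subset of a Carnot group.
\begin{enumerate}[(i)]
\item The forms $d\hat\omega$ and $d_c\omega$ have the same lowest nonzero component, or both vanish. If $d\omega$ has weight $\geq j$, then so do they.
\item If $d\omega$ is left-invariant, then $d_c\omega=\pE d\omega$.
\item The form $\omega$ is horizontally exact if and only if $d_c\omega=0$ and the de Rham class $[\omega]$ of the closed form $\hat\omega$ vanishes. If $\omega_1=d_hu$, then $\hat\omega=du$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The lowest component of the closed form $d\hat\omega$ is $d_0$-closed and orthogonal to $\im d_0$, so it lies in $E_0^2$. Now let $d\omega$ have weight $\geq j$, and suppose that the vertical form $\mu=\hat\omega-\omega$ has lowest nonzero component $\mu_i$ with $i<j$. Then $(d\hat\omega)_i=d_0\mu_i\neq0$, contradicting $d\hat\omega\perp\im d_0$. So $\mu$, and hence $d\hat\omega$, has weight $\geq j$.

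(ii) Write $d\omega=\pE d\omega+d\mu$ with $\mu$ left-invariant and vertical. Then $\hat\omega=\omega-\mu$.

(iii) If $\omega_1=d_hu$, then $\hat\omega=du$ by uniqueness. The converse follows from (i) and the de Rham theorem for currents.
\end{proof}

\subsection{Sobolev maps}
We use the description of Sobolev maps by absolute continuity on lines; see \cite{Vod,KMX}. A measurable map $f\colon U\to H$ belongs to $W^{1,p}_\loc$ if, for each $i$, on almost every integral curve of $X_i$ it agrees almost everywhere with a locally absolutely continuous horizontal curve, and the left-trivialized derivative $D_hf(X_i)$ is in $L^p_\loc$. Chaining gives $\norm{d(f(\cdot\,h),f)}_{L^p(K)}\leq Cd(e,h)$ for compact $K$ and small $h$. So $d(e,f)\in L^p_\loc$ by Fubini's theorem, and $W^{1,\infty}_\loc$ consists of the locally Lipschitz maps.

At almost every $x$, the map $D_hf(x)$ is the restriction to the first layer of a graded homomorphism $d_Pf(x)$, the approximate Pansu differential \cite[Appendix A]{KMX}. We put $f_P^*\rho_2(x)=d_Pf(x)^*\rho_2$.

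The horizontal form $f^*\alpha_2$ is defined by $f^*\alpha_2(X_i)=\alpha_2(D_hf(X_i))|_f$. It is integrable along almost every translate of any polygon. By \eqref{eq:A2} we have $\abs{f^*\alpha_2}\leq Cd(e,f)^{w-1}\abs{D_hf}$. The Sobolev embedding for $d(e,f)$ and H\"older's inequality then give the integrability stated after Theorem~\ref{thm:main}.

\section{Horizontal exactness on a central extension}\label{sec:linear}

\subsection{The linear criterion}
The following is a version of \cite[Lemma 7.2]{HHI} for distributions and general domains. Forms may take values in any finite-dimensional vector space.

\begin{proposition}\label{prop:linear}
Let $\beta$ be a $1$-form on $U$. Then $\pi_1^*\beta$ is horizontally exact on $\tU$ if and only if there is a linear map $L$ on $V_1$ with
\[
 d_c\beta=L\circ\pE\rho_1\quad\text{and}\quad\pi_1^*[\beta-L\circ\alpha_1]=0\ \text{ on }\tU.
\]
The first identity, on any nonempty open set, determines $L$ on the layers $V_1^{[j]}$, $j\geq2$.
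\end{proposition}
\begin{proof}
Let $z\colon G_1\to V_1$ be the fiber coordinate. If $L$ vanishes on $V_1^{[1]}$, then $d_h(Lz)$ is the horizontal part of $\pi_1^*(L\circ\alpha_1)$. Also $d_c\alpha_1=\pE\rho_1$ by Lemma~\ref{lem:rumin}(ii).

Suppose that $d_hu=(\pi_1^*\beta)_1$. Any $Z\in V_1$ is central, so $X_iZu=ZX_iu=0$ for all $i$. Hence $Zu$ is a constant $L(Z)$. This defines a linear map $L$, which vanishes on $V_1^{[1]}$. The distribution $v=u-Lz$ is annihilated by $V_1$, so locally $v=v'\circ\pi_1$. With $b=\beta-L\circ\alpha_1$ we have $d_hv'=b_1$. Thus $d_cb=0$ on $U$ and $\pi_1^*\hat b=dv$ on $\tU$, which are the two conditions.

Conversely, given $L$, we may take it to vanish on $V_1^{[1]}$. If $\pi_1^*\hat b=dv$, then $u=v+Lz$ satisfies $d_hu=(\pi_1^*\beta)_1$.

Finally, if $L\circ\pE\rho_1=0$, then $L\circ\rho_1=d_0\mu$ for a linear map $\mu$ on $\fh_1$. The map $X+Z\mapsto\mu(X)+L(Z)$ then vanishes on $[\fg_1,\fg_1]$, which contains $V_1^{[j]}$ for $j\geq2$.
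\end{proof}

The last assertion says that the components of $\rho_1$ in the layers $j\geq2$ are linearly independent in $H^2(\fh_1)$. In particular, if $k\geq1$ is at least the largest weight in $H^2(\fh_1)$, then $V_1^{[\leq k]}=V_1$, and so $\nu\leq k$.

\subsection{The critical weight}

\begin{lemma}\label{lem:nu}
\leavevmode
\begin{enumerate}[(i)]
\item If $\beta$ is a $1$-form on a domain in $H_1$ and $d_c\beta$ has weight $>\nu$, then $d_c\beta=L\circ\pE\rho_1$ for some linear map $L$.
\item If $\nu\geq2$, there is a smooth real $1$-form $\omega$ on $H_1$ such that $d\omega$ has weight $\geq\nu$ and $\pi_1^*\omega$ is not horizontally exact on any nonempty open subset of $G_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\geq1$ let $G'=G_1/V_1^{[\leq k]}$. It is a central extension $\pi'\colon G'\to H_1$ with kernel $V_1^{[>k]}$ and cocycle $\rho'$.

(i) Take $k=\nu$. By Lemma~\ref{lem:rumin}(i), the forms $d\hat\beta$, $d\pi'^*\hat\beta$ and $d_c\pi'^*\beta$ have weight $>\nu$. The definition of $\nu$ forces $d_c\pi'^*\beta=0$. By Proposition~\ref{prop:linear} for $\pi'$, locally $d_c\beta=L\circ\pE\rho'$. The map $L$ is unique, so it is the same throughout the domain. Extend it by zero to $V_1$.

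(ii) Take $k=\nu-1$. By minimality of $\nu$, there is a cocycle $\kappa$ on $\fg'$ of pure weight $>k$ with $\pE\kappa\neq0$. Let $\theta^a$ be the left-invariant forms dual to a graded basis of $V_1^{[>k]}$. They are vertical, and $d\theta^a=-\rho^a$, where the $\rho^a$ are the components of $\rho'$. Write
\[
 \kappa=\kappa_0+\sum_a\xi_a\wedge\theta^a+\frac12\sum_{a,b}c_{ab}\,\theta^a\wedge\theta^b,
\]
with $\kappa_0,\xi_a$ left-invariant forms on $H_1$ and $c_{ab}=-c_{ba}$. The equation $d\kappa=0$ reads
\[
 d\xi_b=\sum_ac_{ab}\rho^a,\qquad d\kappa_0+\sum_a\xi_a\wedge\rho^a=0 .
\]
The classes of the $\rho^a$ are independent, so $c_{ab}=0$ and $\xi_a=dx_a$ for smooth functions $x_a$ on $H_1$. Therefore $\kappa_0+\sum_ax_a\rho^a$ is closed and has weight $>k$. Let $\omega$ be a primitive. Then $d(\pi'^*\omega+\sum_ax_a\theta^a)=\kappa$, and Lemma~\ref{lem:rumin}(ii) gives $d_c\pi'^*\omega=\pE\kappa$, which vanishes nowhere.

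Suppose that $\pi_1^*\omega$ is horizontally exact on some domain. Then $d_c\omega=L\circ\pE\rho_1$ on an open set. Since $d_c\omega$ has weight $>k$, the first $k$ layers of $V_1$ do not contribute, and $d_c\omega=L\circ\pE\rho'$ there. By Proposition~\ref{prop:linear}, $\pi'^*\omega$ is horizontally exact on some open set, a contradiction.
\end{proof}

\section{Lifts via line integrals}\label{sec:lifts}

\subsection{The pullback by a H\"older map}\label{sec:holderpullback}
Let $f\in C^{0,\gamma}_\loc$, and put $s=\gamma w$ and $A_f(x,y)=A_2(f(x),f(y))$. By \eqref{eq:A2}, locally
\begin{equation}\label{eq:Af}
 \abs{\partial A_f(x,y,z)}\leq C\diam\{x,y,z\}^s.
\end{equation}
By \eqref{eq:dist}, a map $F=(f\circ\pi_1,u)$ is a $C^{0,\gamma}_\loc$ lift if and only if locally
\begin{equation}\label{eq:germ}
 \abs{u(g')-u(g)-A_f(\pi_1g,\pi_1g')}\leq Cd(g,g')^s .
\end{equation}

Assume now that $s>1$. We use the sewing lemma \cite{Gub,FdLP}. It states that if $\Xi$ is a continuous function of two points of an interval with $\abs{\partial\Xi}\leq C_0\diam^s$, then its Riemann sums converge to an additive function $I$, and $\abs{I(t_0,t_1)-\Xi(t_0,t_1)}\leq C_sC_0\abs{t_1-t_0}^s$.

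Applied to $A_f$ along the segment from $x$ to $x\exp(tX_i)$, it gives additive line integrals $I_i(x,t)$ with
\begin{equation}\label{eq:sew}
 \abs{I_i(x,t)-A_f(x,x\exp tX_i)}\leq C\abs t^s .
\end{equation}
They are continuous in $(x,t)$, being locally uniform limits of Riemann sums. In a flow box of $X_i$ we can therefore write $I_i(x,t)=J(x\exp tX_i)-J(x)$ with $J$ continuous. We define $f^*\alpha_2(X_i)$ to be the distribution $X_iJ$, which does not depend on the choice of $J$. For Lipschitz maps this agrees with the pointwise definition, because horizontal lifts of Lipschitz curves are Lipschitz and so satisfy \eqref{eq:sew}.

For a Sobolev map we let $I_i(x,t)$ be the ordinary integral of $f^*\alpha_2$ over the same segment.

\subsection{Reduction to horizontal exactness}
On $G_1$ we use the functions $I_i(\pi_1g,t)$, with $I_i=0$ if $X_i\in V_1^{[1]}$. Consider the condition
\begin{equation}\label{eq:incr}
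 u(g\exp tX_i)-u(g)=I_i(\pi_1g,t),
\end{equation}
required for all $i$ and $t$ and for almost every $g$ such that the segment lies in $\tU$. If $f\in W^{1,p}_\loc$ and $u$ is measurable, it says that $F=(f\circ\pi_1,u)$ is horizontal on almost every line. In that case $F$ has the same horizontal derivatives as $f\circ\pi_1$. Thus, for every Sobolev map $f$, condition \eqref{eq:incr} characterizes the $W^{1,p}_\loc$ lifts.

\begin{lemma}\label{lem:reduction}
Assume (S) or (H). The lifts of the same class as $f$ are exactly the maps $(f\circ\pi_1,u)$ where $u$ is a distribution on $\tU$ with $d_hu=(\pi_1^*f^*\alpha_2)_1$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be $L^1_\loc$ in case (S), and the space of continuous functions in case (H). We first check that lifts correspond to solutions $u\in\mathcal B$ of \eqref{eq:incr}. In case (S), a measurable solution lies in $L^1_\loc$ by chaining and Fubini's theorem. In case (H), \eqref{eq:germ} implies \eqref{eq:incr} by taking Riemann sums, since $s>1$. Conversely, \eqref{eq:incr} and \eqref{eq:sew} give $d(F(g),F(g\exp tX_i))\leq C\abs t^\gamma$, and chaining shows that $F$ is locally $\gamma$-H\"older.

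For a distribution $u$, the equation in the statement is equivalent to \eqref{eq:incr} read as an identity of distributions. It remains to see that such a $u$ lies in $\mathcal B$. Put $R_hu=u(\cdot\,h)$ and work on a relatively compact open set. By chaining, $R_hu-u\in\mathcal B$ for small $h$, and $R_hu-u\to0$ in $\mathcal B$ as $h\to e$. Since $R_{hh'}u-R_hu=R_h(R_{h'}u-u)$, the map $h\mapsto R_hu-u$ is continuous into $\mathcal B$ near $e$. For a smooth $\psi$ with small support and integral one,
\[
 u=\int\psi(h)R_hu\,dh-\int\psi(h)(R_hu-u)\,dh .
\]
The first term is smooth and the second lies in $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:reduction} with Proposition~\ref{prop:linear} for $\beta=f^*\alpha_2$. If $f$ is smooth and contact, then $d_hu$ is smooth, and so is $du$ by Lemma~\ref{lem:rumin}(iii).
\end{proof}

\subsection{Sobolev maps with nonintegrable pullback}

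\begin{proof}[Proof of Theorem~\ref{thm:rest}(iii)]
We argue on each component and so assume $V_2=\RR$. Given $L$, put $b=f^*\alpha_2-L\circ\alpha_1$. Call a measurable function $v$ on $U$ a \emph{primitive} if its increments along almost every segment in each direction $X_i$ are the integrals of $b$.

A lift exists if and only if there is a primitive for some $L$. Indeed, if $v$ is a primitive and $L$ is taken to vanish on $V_1^{[1]}$, then $u=v\circ\pi_1+Lz$ solves \eqref{eq:incr}. Conversely, let $u$ solve \eqref{eq:incr} and let $Z\in V_1$. The function $u(gZ)-u(g)$ is invariant under the flows of the $X_i$. Its arctangent therefore has zero horizontal gradient, so the function equals a constant $L(Z)$ almost everywhere. The map $L$ is additive and measurable, hence linear, and it vanishes on $V_1^{[1]}$. Then $u-Lz$ descends to a primitive.

Suppose that $v$ is a primitive, and let $\eta$ be as in the statement. Choose $\chi\in C_c^\infty(H_2)$ equal to $1$ near the essential range of $f$ on $\{\eta\neq0\}$. Let $v_M$ be the truncation of $v$ at $\pm M$. By differentiation along lines, $q=(\chi\circ f)\,v_M$ is a bounded function in $W^{1,1}_\loc$, and $d_hq=1_{\{\abs v<M\}}b$ almost everywhere on $\{\eta\neq0\}$. Smooth approximation of $q$ gives $\int d_hq(\eta)=0$. Since $b(\eta)$ is integrable, letting $M\to\infty$ proves \eqref{eq:weak}.

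Suppose now that \eqref{eq:weak} holds. Fix a closed polygon $\Gamma$ and $R>0$. Let $E$ be any measurable set of points $x$ such that $x\Gamma$ lies in a fixed compact subset of $U$ and $d(e,f)\leq R$ almost everywhere on $x\Gamma$. The field
\[
 \eta(y)=\int_0^11_E(y\Gamma(t)^{-1})\,\Gamma'(t)\,dt
\]
is bounded, compactly supported and horizontal, and $d(e,f)\leq R$ almost everywhere on $\{\eta\neq0\}$. Pairing a form with $\eta$ gives the integral over $x\in E$ of its integrals along $x\Gamma$. In particular $\eta$ is divergence-free. By \eqref{eq:weak}, and since $E$ and $R$ are arbitrary,
\begin{equation}\label{eq:loops}
 \int_{x\Gamma}b=0\quad\text{for almost every $x$ with }x\Gamma\subset U .
\end{equation}

Any two points $x,y\in U$ are joined in $U$ by a translated polygon. The same polygon, followed by a short $\Gamma_h$, joins all nearby pairs. So $U\times U$ has a countable Borel partition on each piece of which the joining polygon $\Gamma_{x,y}$ is a Borel function of $x^{-1}y$ alone. Put $c(x,y)=\int_{x\Gamma_{x,y}}b$. For fixed $h$, $t$ and $i$, only countably many polygons occur in $c(x,xh\exp tX_i)-c(x,xh)$ as $x$ varies. By \eqref{eq:loops}, this difference is the integral of $b$ over the segment from $xh$ to $xh\exp tX_i$, for almost every $x$ for which the segment lies in $U$. By Fubini's theorem, $c(x,\cdot)$ is a primitive for almost every $x$.
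\end{proof}

\section{The weight of the obstruction}\label{sec:weight}

\subsection{Integrals over small loops}
Let $\Gamma$ be a closed polygon in $H_1$, bounding a smooth singular chain $S$. For a closed left-invariant $2$-form $\kappa$, put $\langle\kappa,\Gamma\rangle=\int_S\kappa$. This vanishes when $\kappa\in\im d_0$, because vertical forms vanish along $\Gamma$. We extend the pairing coefficientwise to forms with variable coefficients.

For a $1$-form $\beta$, put $\hol_r(x)=\int_{x\delta_r\Gamma}\beta$. This is a superposition of right translates of the coefficients of $\beta$. For small $r$ it is thus defined as a distribution on any given relatively compact open set.

\begin{lemma}\label{lem:loops}
If $d_c\beta$ has weight $\geq j$, then $r^{-j}\hol_r\to\langle(d_c\beta)_j,\Gamma\rangle$ in distributions as $r\to0$. Moreover, the functionals $\langle\cdot,\Gamma\rangle$ separate the left-invariant elements of $E_0^2$.
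\end{lemma}
\begin{proof}
Write $d\hat\beta=\sum_a\Omega_a\tau^a$, where $\tau^a$ is a left-invariant basis of pure weights $w_a$. For smooth $\beta$, Stokes' theorem gives
\[
 \hol_r(x)=\sum_ar^{w_a}\int_{y\in S}\Omega_a(x\delta_ry)\,\tau^a .
\]
Both sides depend continuously on $\beta$, so the identity holds for distributions. The first claim now follows from Lemma~\ref{lem:rumin}(i).

Let $\kappa=d\omega\in E_0^2$ be left-invariant, with $\langle\kappa,\Gamma\rangle=0$ for all $\Gamma$. Integrating $\omega$ along polygons then gives a well-defined continuous function $u$ with $d_hu=\omega_1$. Hence $\kappa=d_c\omega=0$.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $f\colon U\to H_2$ and $\beta=f^*\alpha_2$.
\begin{enumerate}[(i)]
\item If $f\in C^{0,\gamma}_\loc$ and $\gamma w>1$, then $d_c\beta$ has weight $\geq\gamma w$.
\item If $f\in W^{1,w}_\loc$, then $d_c\beta$ has weight $\geq w$, and $(d_c\beta)_w=\pE f_P^*\rho_2$.
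\item If $f\in W^{1,j}_\loc$ is locally bounded, with $1\leq j<w$ an integer, then $d_c\beta$ has weight $>j$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:loops} and induction on the weight, if $\hol_r=o(r^j)$ in $L^1_\loc$ for all $\Gamma$, then $d_c\beta$ has weight $>j$.

(i) Let $x_0,\dots,x_n=x_0$ be the vertices of $x\delta_r\Gamma$. By \eqref{eq:sew} and \eqref{eq:Af}, locally uniformly,
\[
 \hol_r(x)=\sum_l\partial A_f(x_0,x_{l-1},x_l)+O(r^{\gamma w})=O(r^{\gamma w}).
\]

(ii) For $v\in L^1([0,1];\fh_2^{[1]})$, let $\End(v)\in G_2$ be the endpoint of the horizontal curve from $e$ with left-trivialized derivative $v$. The map $\End$ is continuous, $\End(rv)=\delta_r\End(v)$, and $d(e,\End(v))\leq\norm v_1$. Put
\[
 v_r(x,t)=D_hf(x\delta_r\Gamma(t))\,\Gamma'(t),\qquad v_0(x,t)=D_hf(x)\,\Gamma'(t).
\]
For almost every $x$, the closed horizontal curve $f(x\delta_r\Gamma)$ has derivative $rv_r(x,\cdot)$. Hence
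\[
 \End(v_r(x,\cdot))=(e,r^{-w}\hol_r(x)),\qquad
 \abs{\hol_r(x)}\leq Cr^w\norm{v_r(x,\cdot)}_1^w .
\]
Likewise, $v_0(x,\cdot)$ is the derivative of the closed curve $d_Pf(x)\circ\Gamma$. Stokes' theorem gives $\End(v_0(x,\cdot))=(e,\langle\pE f_P^*\rho_2(x),\Gamma\rangle)$.

By continuity of translations, $v_r\to v_0$ in $L^w(K\times[0,1])$ for compact $K$. So $r^{-w}\hol_r$ converges in measure to $\langle\pE f_P^*\rho_2,\Gamma\rangle$ and is uniformly integrable on $K$. It therefore converges in $L^1(K)$, and Lemma~\ref{lem:loops} gives both claims.

(iii) Now $v_r\to v_0$ in $L^j(K\times[0,1])$. Put $\ell=r\norm{v_r(x,\cdot)}_1$. As above, $\abs{\hol_r}\leq C\ell^w$. Local boundedness and \eqref{eq:A2} also give $\abs{\hol_r}\leq C\ell$. Thus $\abs{\hol_r}\leq C\min(\ell^w,\ell^j)$. The first bound shows that $r^{-j}\hol_r\to0$ in measure, and the second gives uniform integrability.
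\end{proof}

\subsection{Sufficiency of the Pansu condition}

\begin{proof}[Proof of Theorem~\ref{thm:pansu}(i) and (iii)]
In all cases (S) holds and \eqref{eq:period} is automatic. Since $f_P^*\rho_2$ and $\rho_1$ are $d_0$-closed, \eqref{eq:pansu} means that $\pE f_P^*\rho_2=\varphi\circ\pE\rho_1$.

(i) If a lift exists, the weight $w$ component of \eqref{eq:rumin} is this identity, by Proposition~\ref{prop:weight}(ii). Here $\varphi$ equals $L$ on $V_1^{[w]}$ and is zero on the other layers. Conversely, if the identity holds, then $d_c(f^*\alpha_2-\varphi\circ\alpha_1)$ has weight $>w\geq\nu$. Lemma~\ref{lem:nu}(i) gives \eqref{eq:rumin}, and Theorem~\ref{thm:main} gives the lift.

(iii) By Proposition~\ref{prop:weight}(ii) or (iii), $d_cf^*\alpha_2$ has weight $>\nu$. We conclude in the same way.
\end{proof}

\section{Sewing with polynomial coefficients}\label{sec:sewing}

\subsection{The construction}
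The next proposition has two uses. With $n=1$ it constructs lifts, and with $n=w$ it constructs maps that have no lift.

\begin{proposition}\label{prop:sewing}
Let $X$ be a bounded subset of a Carnot group, $0<\gamma<1$, and $n\geq1$ an integer. Let $A\colon X\times X\to\RR$ satisfy
\[
 \abs{\partial A(x,y,z)}\leq C_0\diam\{x,y,z\}^{\gamma n}.
\]
Then there are $m\geq1$, a $\gamma$-H\"older map $\Phi\colon X\to\RR^m$, polynomials $P_x$, $x\in X$, of degree at most $n-1$ on $\RR^m$, and a constant $C$ such that
\begin{equation}\label{eq:polysew}
 \abs{P_y(\xi)-P_x(\xi)-A(x,y)}\leq Cd(x,y)^{\gamma n}
 \quad\text{if }\abs{\xi-\Phi(x)}\leq d(x,y)^\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Rescale so that $\diam X\leq1$ and $C_0\leq1$. Let $\varepsilon>0$ be small, and put
\[
 \ell_k=\varepsilon^k,\qquad r_k=\ell_k^\gamma,\qquad\lambda=\varepsilon^{1-\gamma}.
\]
We assume $\varepsilon^\gamma,\lambda\leq1/3$. Until $\varepsilon$ is fixed in Step 3, constants $C$ do not depend on $\varepsilon$ or $k$.

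Write $\norm P_{\xi,r}=\sup_{B(\xi,r)}\abs P$. For polynomials of degree at most $n-1$, moving the center by $Cr$ changes this norm by a bounded factor. Also $\abs{\nabla^jP}\leq Cr^{-j}\norm P_{\xi,r}$ on $B(\xi,Cr)$, and $\norm P_{\xi,R}\leq C(R/r)^{n-1}\norm P_{\xi,r}$ for $R\geq r$.

\emph{Step 1: the map $\Phi$.}
Let $N_k$ be a maximal $\ell_k$-separated subset of $X$. Since $X$ is doubling, there is a coloring $c\colon N_k\to\{1,\dots,m\}$, with $m$ independent of $k$ and $\varepsilon$, in which distinct points of one color are more than $6\ell_k$ apart. For $a\in N_k$ put $\psi_{k,a}(x)=\min\{1,\max\{0,2-d(x,a)/\ell_k\}\}$. With $e_1,\dots,e_m$ the standard basis of $\RR^m$, define
\[
 \Phi_k=\sum_{j=0}^kr_j\sum_{a\in N_j}\psi_{j,a}\,e_{c(a)},\qquad\Phi_{-1}=0,\qquad\Phi=\lim_k\Phi_k .
\]
Summing geometric series gives $\Lip\Phi_k\leq Cr_k/\ell_k$ and $\abs{\Phi-\Phi_k}\leq Cr_{k+1}$. Hence $\Phi$ is $\gamma$-H\"older with constant $C$, and
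\begin{equation}\label{eq:flat}
 \abs{\Phi_k(x)-\Phi_k(y)}\leq C\lambda r_{k+1}\quad\text{if }d(x,y)\leq4\ell_{k+1}.
\end{equation}

\emph{Step 2: partitions of unity.}
Fix $k$ and a smooth $\zeta\colon\RR\to[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. For $a\in N_k$ put
\[
 \zeta_a(\xi)=\zeta\bigl(r_k^{-1}\langle\xi-\Phi_{k-1}(a),e_{c(a)}\rangle\bigr).
\]
Let $B_x=B(\Phi_k(x),r_k/10)$. If $d(x,a)\leq4\ell_k$ and $\xi\in B_x$, then by \eqref{eq:flat} and the choice of colors, the argument of $\zeta$ differs from $\psi_{k,a}(x)$ by at most $1/10+C\lambda$. For small $\varepsilon$ this is less than $1/3$. So on $B_x$ we have $\zeta_a=1$ if $d(x,a)\leq\ell_k$, and $\zeta_a=0$ if $2\ell_k\leq d(x,a)\leq4\ell_k$.

Let $N(x)=\{a\in N_k:d(x,a)\leq3\ell_k\}$, a set of bounded cardinality. On $B_x$ define
\[
 \chi_a^x=\frac{\zeta_a}{\sum_{b\in N(x)}\zeta_b}\quad\text{for }a\in N(x),
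\]
and $\chi_a^x=0$ for other $a$. The denominator is at least $1$, so $\abs{\nabla^j\chi_a^x}\leq Cr_k^{-j}$ for $j\leq n$. If $d(x,y)\leq\ell_k$, then $\chi_a^x=\chi_a^y$ on $B_x\cap B_y$, because $\zeta_a$ vanishes there whenever $a$ lies in just one of $N(x)$ and $N(y)$.

\emph{Step 3: refinement.}
We construct polynomials $P_x^k$ inductively and measure their error by
\begin{gather*}
 E_k(x,y)=P_y^k-P_x^k-A(x,y),\\
 K_k=\sup_{d(x,y)\leq3\ell_k}r_k^{-n}\norm{E_k(x,y)}_{\Phi(x),r_k}.
\end{gather*}
Fix $o\in X$ and start with the constants $P_x^0=A(o,x)$, so that $K_0\leq1$. Given $P^k$, define on $B_x$
\[
 g_x=\sum_a\chi_a^x\,\bigl(P_a^k-A(x,a)\bigr)=P_x^k+\sum_a\chi_a^x\,E_k(x,a).
\]
Let $T_\xi$ denote the Taylor polynomial of degree $n-1$ at $\xi$, and put $P_x^{k+1}=T_{\Phi_k(x)}g_x$. By the Leibniz rule, $\abs{\nabla^j(g_x-P_x^k)}\leq CK_kr_k^{n-j}$ on $B_x$ for $j\leq n$. Hence
\begin{equation}\label{eq:step}
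 \norm{P_x^{k+1}-P_x^k}_{\Phi(x),r_k}\leq CK_kr_k^n,\qquad\abs{\nabla^ng_x}\leq CK_k .
\end{equation}

Let $d(x,y)\leq3\ell_{k+1}$. By \eqref{eq:flat}, the segment $\xi(t)$, $0\leq t\leq1$, from $\Phi_k(x)$ to $\Phi_k(y)$ lies in $B_x\cap B_y$ when $\varepsilon$ is small. On this intersection,
\[
 q\coloneqq g_y-g_x-A(x,y)=-\sum_a\chi_a^x\,\partial A(x,y,a),
\]
so $\abs{\nabla^jq}\leq Cr_k^{n-j}$. We have
\[
 E_{k+1}(x,y)=\bigl(T_{\xi(1)}g_x-T_{\xi(0)}g_x\bigr)+T_{\xi(1)}q .
\]
The last term is at most $Cr_k^n$ on $B(\Phi(x),r_{k+1})$. For $\xi'$ in this ball, $\abs{\xi'-\xi(t)}\leq Cr_{k+1}$, and
\[
 \frac d{dt}\bigl(T_{\xi(t)}g_x\bigr)(\xi')=\frac1{(n-1)!}\nabla^ng_x(\xi(t))\bigl[\dot\xi(t),\xi'-\xi(t),\dots,\xi'-\xi(t)\bigr].
\]
By \eqref{eq:flat} and \eqref{eq:step}, the first term is thus at most $C\lambda K_kr_{k+1}^n$. Altogether,
\[
 K_{k+1}\leq C\lambda K_k+C\varepsilon^{-\gamma n}.
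\]
Fix $\varepsilon$ so that $C\lambda\leq1/2$. Then $K=\sup_kK_k$ is finite.

\emph{Step 4: the limit.}
By \eqref{eq:step}, $P_x^k$ converges to a polynomial $P_x$, and
\[
 \norm{P_x-P_x^k}_{\Phi(x),r_k}\leq CK\sum_{j\geq k}(r_k/r_j)^{n-1}r_j^n\leq CKr_k^n .
\]
If $\ell_{k+1}<d(x,y)\leq\ell_k$, this bound at $x$ and $y$, together with $K_k\leq K$, gives $\norm{P_y-P_x-A(x,y)}_{\Phi(x),r_k}\leq CKr_k^n$. Since $r_k\leq\varepsilon^{-\gamma}d(x,y)^\gamma$, we obtain \eqref{eq:polysew}.
\end{proof}

\subsection{Lifts for small H\"older exponents}

\begin{proof}[Proof of Theorem~\ref{thm:rest}(i) and (ii)]
Let $s=\gamma w\leq1$ and assume, arguing componentwise, that $V_2=\RR$. By a \emph{local solution} we mean a function $v$ on an open subset of $U$ with $\abs{v(y)-v(x)-A_f(x,y)}\leq Cd(x,y)^s$. Two local solutions differ by an $s$-H\"older function. Therefore, if local solutions $v_l$ exist near every point and $\psi_l$ is a subordinate smooth partition of unity, then $v=\sum_l\psi_lv_l$ is locally a solution on all of $U$. The function $u=v\circ\pi_1$ then satisfies \eqref{eq:germ}.

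(i) Local solutions exist by \eqref{eq:Af} and Proposition~\ref{prop:sewing}, applied with $n=1$ and exponent $s$.

(ii) Suppose that \eqref{eq:chain} holds on $B$. We use the usual shortest-path construction of a potential. Fix $o\in B$ and let $v(x)$ be the infimum of $\sum_l\bigl(A_f(x_{l-1},x_l)+Cd(x_{l-1},x_l)\bigr)$ over finite chains in $B$ from $o$ to $x$. It is finite by \eqref{eq:chain}, and $v(y)\leq v(x)+A_f(x,y)+Cd(x,y)$. Since $A_f$ is antisymmetric, $v$ is a local solution.

Conversely, let $u$ satisfy \eqref{eq:germ} with $s=1$, and let $(x_0,z_0)\in\tU$. Choose $\psi\in C_c^\infty(V_1)$ with integral one and supported near $z_0$. For $x$ near $x_0$ put $v(x)=\int u(x,z)\psi(z)\,dz$. Let $\tau=A_1(x,y)$, where $A_1$ is the polynomial of the domain extension. Then $\abs\tau\leq Cd(x,y)$, and $d((x,z),(y,z+\tau))\leq Cd(x,y)$ by \eqref{eq:dist}. Hence
\begin{align*}
 v(y)-v(x)-A_f(x,y)={}&\int\bigl(u(y,z+\tau)-u(x,z)-A_f(x,y)\bigr)\psi(z)\,dz\\
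 &+\int u(y,z+\tau)\bigl(\psi(z+\tau)-\psi(z)\bigr)\,dz
\end{align*}
is $O(d(x,y))$, because $u$ is locally bounded. Summing over a closed chain gives \eqref{eq:chain}.
\end{proof}

\section{Non-liftable maps into jet spaces}\label{sec:jets}

\subsection{The target extension}
We use the jet space over a Carnot group $M$, introduced by Nicolussi Golo and Warhurst \cite{NW}, in the following form. Let $\mathcal P$ be the space of polynomials on $M$ of homogeneous degree at most $w-1$. Let $J_w(M)=M\times\mathcal P$, with
\[
 (a,P)(b,P')=\bigl(ab,P+P'(a^{-1}\,\cdot)\bigr),\qquad
 \delta_r(a,P)=\bigl(\delta_ra,r^wP\circ\delta_{1/r}\bigr).
\]
Homogeneous polynomials of degree $j$ lie in the layer $w-j$. This grading is a stratification. Indeed, bracketing with a nonzero horizontal vector of $M$ differentiates polynomials, and it maps those of degree $j$ onto those of degree $j-1$. The surjectivity holds because the transpose is multiplication by that vector in the enveloping algebra, which has no zero divisors.

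The constants form a central line in the layer $w$. So
\[
 \RR\to G_2=J_w(M)\to H_2=J_w(M)/\RR
\]
is a target extension of weight $w$. We write points of $H_2$ as $(a,[P])$. Since $(a,P)^{-1}(b,P')=(a^{-1}b,(P'-P)(a\,\cdot))$, homogeneity gives the following two facts.
\begin{enumerate}
\item[(J1)] If $d(a,b)\leq Cr$ and $\abs{P'-P}\leq Cr^w$ on $B(a,r)$, then $d((a,P),(b,P'))\leq C'r$.
\item[(J2)] $\abs{P'(a)-P(a)}\leq Cd((a,P),(b,P'))^w$.
\end{enumerate}

\subsection{Smooth maps}

\begin{lemma}\label{lem:smooth}
Let $\omega$ be a smooth real $1$-form on $H_1$ such that $d_c\omega$ has weight $\geq w$. Then there is a smooth contact map $f\colon H_1\to J_w(H_1)/\RR$ for which $f^*\alpha_2-\omega$ is horizontally exact.
\end{lemma}
\begin{proof}
Let $\omega^x$ be the horizontal form whose coefficients are the Taylor polynomials at $x$, of homogeneous degree at most $w-2$, of the coefficients of $\omega_1$. By the stratified Taylor inequality \cite[Chapter 1]{FS}, $\abs{\omega_1-\omega^x}\leq Cd(x,\cdot)^{w-1}$ locally uniformly.

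The component $(d_c\omega^x)_j$ is given by operators of order $j-1$. For $j\geq w$ it vanishes for reasons of degree. For $j<w$ it is a Taylor polynomial of $(d_c\omega)_j=0$. So $\omega^x=d_hP_x$ for a unique function $P_x$ with $P_x(x)=0$. All its horizontal derivatives of order $w$ vanish, so $P_x\in\mathcal P$. It depends smoothly on $x$. Put $f(x)=(x,[P_x])$.

Let $c$ be a smooth horizontal arc of length $r\leq1$ from $x$ to $y$, and let $R=P_y+\int_c\omega-P_x$. Then $\abs{d_hR}\leq Cr^{w-1}$ on $B(x,2r)$, and $R(y)=\int_c(\omega-\omega^x)=O(r^w)$. Hence $\abs R\leq Cr^w$ on $B(x,r)$. By (J1), for every smooth horizontal curve $c$, the smooth curve
\[
 t\mapsto\Bigl(c(t),\,P_{c(t)}+\int_{c|_{[0,t]}}\omega\Bigr)
\]
is locally Lipschitz in $G_2$, and therefore horizontal. So $f$ is contact. Write $(x,P_x)=(f(x),u_0(x))$ in the coordinates of Section~\ref{sec:ext}. Horizontality of these curves says that $d_hu_0+\omega_1$ is the horizontal part of $f^*\alpha_2$.
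\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pansu}(ii)]
Take $\omega$ from Lemma~\ref{lem:nu}(ii) and $f$ from Lemma~\ref{lem:smooth}. Then $d_cf^*\alpha_2=d_c\omega$ has weight $\geq\nu>w$. By Proposition~\ref{prop:weight}(ii), $\pE f_P^*\rho_2=0$, which is \eqref{eq:pansu} with $\varphi=0$. By Lemma~\ref{lem:reduction}, a lift would make $\pi_1^*\omega$ horizontally exact on an open set, which is impossible.
\end{proof}

\subsection{H\"older maps}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Put $s=\gamma w$. If $s<1$, lifts exist by Theorem~\ref{thm:rest}(i). If $s>\nu$, they exist by Proposition~\ref{prop:weight}(i), Lemma~\ref{lem:nu}(i) and Theorem~\ref{thm:main}. Assume from now on that $1\leq s\leq\nu$. When $\nu\geq2$, let $\omega$ be the form of Lemma~\ref{lem:nu}(ii).

If $\gamma=1$, then $2\leq w\leq\nu$. Lemma~\ref{lem:smooth} applies to $\omega$, and the resulting locally Lipschitz map has no lift by Lemma~\ref{lem:reduction}.

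Let $\gamma<1$, and let $U$ be a bounded simply connected domain. We choose $A$ on $U\times U$ with $\abs{\partial A}\leq C\diam^s$ for which no function $u$ on a nonempty open subset of $\pi_1^{-1}(U)$ satisfies
\begin{equation}\label{eq:nosol}
 \abs{u(g')-u(g)-A(\pi_1g,\pi_1g')}\leq Cd(g,g')^s .
\end{equation}

If $s=1$, let $x_1$ be the exponential coordinate dual to $X_1\in\fh_1^{[1]}$, and put $A(x,y)=(y_1-x_1)\log\abs{y_1-x_1}$, with $0\log0=0$. Then $\partial A$ is a continuous $1$-homogeneous function of the increments of $x_1$, so it satisfies the bound. Apply \eqref{eq:nosol} to a segment of length $t$ in the direction $X_1$ and to its $N$ equal parts. This gives $t\log N\leq2Ct$ for all $N$, which is absurd.

If $s>1$, put $A(x,y)=\int_{[x,y]}\omega$. A triangle with vertices $x,y,z$ and $r=\diam\{x,y,z\}$ has the form $x\delta_r\Delta$, where $\Delta$ has vertices in the closed unit ball, one of them $e$. In exponential coordinates $\Delta$ bounds a cone of bounded size and area. Since $d\omega$ has weight $\geq\nu$, Stokes' theorem gives $\abs{\partial A(x,y,z)}\leq Cr^\nu\leq Cr^s$. A solution of \eqref{eq:nosol} is continuous, and Riemann sums along horizontal segments give $d_hu=(\pi_1^*\omega)_1$. This contradicts the choice of $\omega$.

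Now apply Proposition~\ref{prop:sewing} to $A$ with $n=w$, and define
\[
 f\colon U\to J_w(\RR^m)/\RR,\qquad f(x)=(\Phi(x),[P_x]).
\]
By \eqref{eq:polysew} and (J1), the points $(\Phi(x),P_x+A(x,y))$ and $(\Phi(y),P_y)$ are within distance $Cd(x,y)^\gamma$. So $f$ is $\gamma$-H\"older. Any lift has the form $F(g)=(\Phi(\pi_1g),P_{\pi_1g}-u(g))$. If $F$ were locally $\gamma$-H\"older, then (J2) and \eqref{eq:polysew} at $\xi=\Phi(\pi_1g)$ would give \eqref{eq:nosol} locally. Hence no such lift exists.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with the lowest critical weights.

\begin{example}
Let $V_1=0$. Then $\nu=2$ for $H_1=\RR^n$ and for the Heisenberg groups $\HH_n$ when $n\geq2$. For these domains, H\"older maps are obstructed exactly when $1/w\leq\gamma\leq2/w$.

For $H_1=\HH_1$ we have $\nu=3$, and Theorem~\ref{thm:pansu}(ii) has a simple instance. Take $f(x,y,z)=(x^2/2,y)$ and the target extension $\HH_1\to\RR^2$. Let $\theta$ be the left-invariant contact form with $d\theta=-dx\wedge dy$. Then $f_P^*\rho_2=x\,dx\wedge dy=-d_0(x\theta)$, so \eqref{eq:pansu} holds. However, $d(f^*\alpha_2+x\theta)=dx\wedge\theta$. Thus $d_cf^*\alpha_2=dx\wedge\theta\neq0$, and there is no lift.
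\end{example}

The next example compares Theorem~\ref{thm:pansu}(i) with the earlier sufficient conditions.

\begin{example}\label{ex:jet}
A Lipschitz $1$-connected Carnot group has no second cohomology of weight $>2$. Indeed, a left-invariant $2$-form of such weight vanishes on pairs of horizontal vectors. Its integral over a Lipschitz disk is therefore zero, and Lemma~\ref{lem:loops} applies. So $\nu\leq2$ when $H_1$ is Lipschitz $1$-connected, and Theorem~\ref{thm:pansu}(i) contains \cite[Theorem 1.3]{HHI}.

Now let $G_1=J_k(\RR^n)$, the space of $(k-1)$-jets, with $k\geq3$ and $n\geq2$. Let $H_1=G_1/\RR$. The group $G_1$ is Lipschitz $1$-connected \cite{WY10} and $V_1^{[\leq2]}=0$, so $\nu\leq2$. Hence \eqref{eq:pansu} is sufficient for every target extension. On the other hand, $\rho_1$ is a nonzero class of weight $k$ on $H_1$. So $H_1$ is not Lipschitz $1$-connected, and for $w<k$ neither sufficiency theorem of \cite{HHI} applies.
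\end{example}

Vortices show that the Sobolev exponents cannot be lowered in general.

\begin{example}\label{ex:filiform}
Let $V_1=0$ and let $H_1$ be the model filiform group of step $q\geq1$. Then $\nu=q+1$; see \cite[Examples 10.3 and 10.4]{HHI}. In suitable coordinates $(x,z_1,\dots,z_q)$ the horizontal frame is
\[
 X=\partial_x,\qquad Y=\sum_{j=1}^q\frac{x^{j-1}}{(j-1)!}\,\partial_{z_j}.
\]
Put $\varrho=(x^{2q}+z_q^2)^{1/(2q)}$ and $\Theta=\arg(x/\varrho+iz_q/\varrho^q)\in\mathbb S^1$. By homogeneity, $\abs{X\Theta}+\abs{Y\Theta}\leq C/\varrho$, which is in $L^p_\loc$ for $p<q+1$. Almost every line in the directions $X$ and $Y$ avoids $\{\varrho=0\}$.

For any target extension with $V_2\neq0$, take a closed polygon in $H_2$ over which $\alpha_2$ has nonzero integral, and reparametrize it as a smooth loop $c$. Then $f=c\circ\Theta$ is bounded and belongs to $W^{1,p}_\loc$ for all $p<\nu$. Its horizontal differential has rank at most one, so $f_P^*\rho_2=0$. On the domain $\{\varrho>0\}$, the form $\Theta^*c^*\alpha_2$ is closed and has a nonzero period. By \eqref{eq:period}, $f$ has no lift there, and hence none on $H_1$. Taking $w=\nu$ and $w>\nu$ gives the claims made after Theorem~\ref{thm:pansu}.
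\end{example}

Finally, condition \eqref{eq:period} explains how existence depends on $\tU$.

\begin{example}
Let $f(x)=x/\abs x$ on an annulus $U\subset\RR^2$ centered at the origin, and let both extensions be $\HH_1\to\RR^2$. This map is considered in \cite[Example 10.6]{HHI}. Here \eqref{eq:rumin} holds with $L=0$, and $f^*\alpha_2$ is half the angle form. By Theorem~\ref{thm:main}, $f$ lifts on a domain $\tU$ over $U$ exactly when every loop in $\tU$ projects to a loop of winding number zero.
\end{example}

\end{document}
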